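# A short proof of the golden-ratio growth of Conway's subprime closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C_0=\{1\}$ and $C_{n+1}=C_n\cup\{s(a+b):a,b\in C_n\}$, where $s$ is Conway's subprime function. Popescu recently proved that $|C_n|\sim c\varphi^{n-1}$, where $\varphi$ is the golden ratio. We derive his full theorem from one recursive inequality, proved by the pigeonhole principle. His circle-method analysis of the equation $N=2p+q$ becomes unnecessary, and no other result is cited in its place. The same inequality also gives an error term.

## 1. Introduction

Conway's subprime function is defined by $s(m)=m$ if $m$ is $1$ or a prime, and $s(m)=m/\ell$ if $m$ is composite with least prime factor $\ell$. Put
$$C_0=\{1\},\qquad C_{n+1}=C_n\cup\{s(a+b):a,b\in C_n\},\qquad \varphi=\frac{1+\sqrt5}{2}.$$
Let $M_n=\max C_n$. For $n\ge1$, let $Q_n$ be the largest prime such that every prime up to $Q_n$ lies in $C_n$. Both sequences are nondecreasing, and $Q_n\le M_n$.

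Caragiu, Vicol and Zaki [1] proved that $\bigcup_n C_n=\mathbb N$ and conjectured that $|C_{n+1}|/|C_n|\to\varphi$. Popescu [5, Theorem 1.1] proved the conjecture in the following stronger form.

**Theorem 1.** *There is a constant $c>0$ such that*
$$M_n\sim Q_n\sim c\varphi^n,\qquad |C_n|\sim c\varphi^{n-1}.$$
*Consequently $|C_{n+1}|/|C_n|\to\varphi$ and $|C_n|/M_n\to1/\varphi$.*

**The previous proof.** To my knowledge, the proof in [5] is the only earlier one. It starts from the prime number theorem and a cited almost-all Goldbach theorem. With these it shows that $M_n/\varphi^n$ and $Q_n/\varphi^n$ have positive limits. The hard step is to show that the two limits agree. For this, Popescu generates primes in the form $u=p+(t+q)/2$, where $t$ is an earlier maximum and $p,q$ are primes in specified intervals. That requires a second almost-all theorem, for the equation $N=2p+q$. He proves it in an appendix by the circle method, with major arcs, minor arcs and a singular series.

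**What is new.** We generate $u$ simply as $t+(u-t)$. The Goldbach theorem already supplies almost all of the differences $u-t$, so no second representation theorem is needed. This leads to one inequality (Proposition 4), which says roughly that
$$Q_{n+3}\ \ge\ Q_n+Q_{n+1}+\min(M_{n+1},\,Q_n+Q_{n+1})-\text{small error}.$$
It gives both the positivity of $c$ and the relation $Q_n\sim M_n$. We thereby dispense with:

- the $2p+q$ lemma, its entire appendix, and the two exponential-sum estimates quoted there [5, Lemma 3.3 and Appendix A];
- the separate lemma extending the prime prefix [5, Lemma 4.2];
- the separate proof that $Q_n/\varphi^n$ converges [5, Proposition 4.5];
- the three-interval construction and the argument by contradiction in [5, Proposition 5.1].

The proof of Theorem 1 occupies Sections 2–4. Section 5, which is not needed for it, proves a new error term.

**What is retained.** Lemma 2, Lemma 3(a,b) and the final count in Step 4 are from [5]. So are the ideas of using an earlier maximum and of comparing a count of primes with the sizes of exceptional sets. Lemma 3(c) is from [1], and Step 1 is a special case of a convergence theorem of Copson [3]. All of these are proved below.

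## 2. Preliminaries

Apart from Bertrand's postulate, we quote two results. Both are also used in [5], and both hold for every fixed $B>0$.

**(P) The prime number theorem** [4, Theorem 6.9]. For $v\ge2$,
$$\sum_{p\le v}\log p=v+O_B(v/\log^B v).$$

**(G) Goldbach's problem with almost equal primes** (Coppola and Laporta [2, corollary to Theorem 1], in the form quoted in [5]). For $Y\ge2$, all but $O_B(Y/\log^B Y)$ integers $m\in[Y,2Y]$ satisfy $2m=p+q$ for some primes $p,q$ with $|p-m|,|q-m|\le m^{3/4}$.

Implied constants never depend on $n$.

**Lemma 2.** *If $2\le x\le Q_n$, then all but $O_B(x/\log^B x)$ integers in $[1,x]$ lie in $C_{n+1}$.*

*Proof.* We may assume that $x$ is large. Apply (G) to those $Y=x/2,x/4,\dots$ with $Y\ge\sqrt x/2$. Their sum is at most $x$, and $\log Y\gg\log x$, so there are $O_B(x/\log^B x)$ exceptions in total. Discard these, together with the $O(x^{3/4})$ integers outside $[\sqrt x,\,x-x^{3/4}]$. Each remaining $m$ satisfies $2m=p+q$ with primes $p,q\le x$. Then $p,q\in C_n$ and $m=s(p+q)\in C_{n+1}$. ∎

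**Lemma 3.**

(a) *Every element of $C_{n+1}$ exceeding $M_n$ is a prime of the form $a+b$ with $a,b\in C_n$. In particular, $M_{n+1}\le2M_n$.*

(b) *$M_{n+1}\le M_n+M_{n-1}$ for $n\ge2$.*

(c) *$\bigcup_nC_n=\mathbb N$, and hence $Q_n\to\infty$.*

*Proof.* (a) If $a,b\in C_n$ and $a+b$ is composite, then $s(a+b)\le(a+b)/2\le M_n$.

(b) Suppose that $M_{n+1}>M_n$. By (a), $M_{n+1}$ is an odd prime $a+b$ with $a,b\in C_n$ and, say, $a$ even. Also by (a), the elements of $C_n$ exceeding $M_{n-1}\ge2$ are odd primes. Hence $a\le M_{n-1}$.

(c) The union $C$ contains $1$ and $2$ and is closed under $(a,b)\mapsto s(a+b)$. Suppose that $m$ is the least positive integer outside $C$. Bertrand's postulate gives a prime $p$ with $m\le p\le2m-2$. It is a sum of two positive integers below $m$, so $p\in C$ and therefore $p>m$. Then $2\le 2m-p<m$, so $m=s(p+(2m-p))\in C$, a contradiction. ∎

## 3. The key inequality

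**Proposition 4.** *Fix $A\ge1$. Let $x$ be sufficiently large in terms of $A$, and let $x\le y\le2x$. If $Q_n\ge x$ and $Q_{n+1}\ge y$, then*
$$Q_{n+3}\ \ge\ x+y+\min(M_{n+1},\,x+y)-\frac{4x}{\log^A x}.\tag{1}$$

*Proof.* Put $h=x/\log^A x$ and $z=x+y+\min(M_{n+1},x+y)$, so that $2x\le z\le6x$. By (P), the sum of $\log p$ over any interval of length $h$ in $[0,6x]$ is $h+O_A(x/\log^{A+1}x)$. Hence
$$\text{every interval of length $h$ in $[0,6x]$ contains $\gg x/\log^{A+1}x$ primes.}\tag{2}$$
In particular there is a prime in $[z-4h,z-3h]$. It therefore suffices to show that every prime $r\le z-3h$ lies in $C_{n+3}$. Since $Q_n\ge x$, we may assume that $r>x$.

Let $t\in C_{n+1}$ be the largest of $M_0,\dots,M_{n+1}$ that does not exceed $r-h$. It exists because $M_0=1$. If $t=M_{n+1}$, then $r-t\le x+y-3h$ by the definition of $z$. Otherwise the next larger maximum exceeds $r-h$, so $2t>r-h$ by Lemma 3(a). Then $r-t<(r+h)/2\le z/2-h\le x+y-h$. In both cases,
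$$h\le r-t\le x+y-h.$$
Thus the intervals $(t,t+x)$ and $(r-y,r)$ overlap in an interval of length
$$\min\bigl(x,\ y,\ r-t,\ x+y-(r-t)\bigr)\ge h.$$

By (2), the overlap contains $\gg x/\log^{A+1}x$ primes $u$. Each satisfies $1\le u-t\le x$ and $1\le r-u\le y$. By Lemma 2, applied to $x\le Q_n$ and to $y\le Q_{n+1}$, only $O_A(x/\log^{A+2}x)$ of them have $u-t\notin C_{n+1}$ or $r-u\notin C_{n+2}$.

So some prime $u$ has both $u-t\in C_{n+1}$ and $r-u\in C_{n+2}$. Since $s$ fixes primes,
$$u=s\bigl(t+(u-t)\bigr)\in C_{n+2},\qquad r=s\bigl(u+(r-u)\bigr)\in C_{n+3}.\qquad∎$$

## 4. Proof of Theorem 1

We use Proposition 4 with $A=3$.

**Step 1: $M_n/\varphi^n$ converges to some $c\ge0$.** Put $m_n=M_n/\varphi^n$ and $b_n=\max(m_{n-1},m_n)$. Let $n\ge2$. By Lemma 3(b) and $\varphi^{-1}+\varphi^{-2}=1$, both $m_n$ and $m_{n+1}$ are at most $m_n/\varphi+b_n/\varphi^2$. Hence
$$b_{n+1}\le\frac{m_n}{\varphi}+\frac{b_n}{\varphi^2}\le b_n.$$
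So $b_n$ decreases to a limit $c\ge0$. The middle term then tends to $c$ as well, which gives $m_n\to c$.

**Step 2: $d:=\liminf Q_n/\varphi^n$ is positive.** Let $K$ be a large absolute constant. By Lemma 3(c), we can choose $N$ so that
$$Q_{N+k}\ge\Bigl(1+\frac1k\Bigr)\varphi^k\tag{3}$$
holds for $k=K,K+1,K+2$. Suppose that (3) holds for $k$ and $k+1$, where $k\ge K$. Apply (1) with
$$n=N+k,\qquad x=\Bigl(1+\frac1{k+1}\Bigr)\varphi^k,\qquad y=\varphi x.$$
The minimum in (1) is at least $y$, since $M_{n+1}\ge Q_{n+1}\ge y$. As $x+2y=\varphi^3x$, we get
$$\frac{Q_{N+k+3}}{\varphi^{k+3}}\ \ge\ 1+\frac1{k+1}-O\Bigl(\frac1{k^3}\Bigr)\ \ge\ 1+\frac1{k+3}.$$
The last inequality holds because the implied constant is absolute and $K$ is large. By induction, (3) holds for all $k\ge K$. Hence $d\ge\varphi^{-N}>0$.

**Step 3: $d=c$.** Since $Q_n\le M_n$, we have $d\le c$. Fix $0<\delta<d$. For all large $n$, (1) applies with $x=\delta\varphi^n$ and $y=\delta\varphi^{n+1}$, so that $x+y=\delta\varphi^{n+2}$. Dividing by $\varphi^{n+1}$ and taking the lower limit gives
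$$\varphi^2d\ge\varphi\delta+\min(c,\varphi\delta).$$
Let $\delta\to d$ and use $\varphi^2-\varphi=1$ to obtain
$$d\ge\min(c,\varphi d).$$
Since $d>0$, this forces $d\ge c$. Thus $c=d>0$, and $Q_n\le M_n$ gives $Q_n\sim M_n\sim c\varphi^n$.

**Step 4: counting.** Let $\pi(v)$ be the number of primes up to $v$. Lemmas 2 and 3(a) give
$$Q_n-O(Q_n/\log Q_n)\le|C_{n+1}|\le M_n+\pi(2M_n).$$
Since $\pi(v)=o(v)$, both bounds are asymptotic to $c\varphi^n$. Hence $|C_{n+1}|\sim c\varphi^n$, and the two limits in Theorem 1 follow. ∎

## 5. Two complements

### An error term

**Theorem 5.** *For every $A>0$, both $M_n$ and $Q_n$ equal $c\varphi^n+O_A(\varphi^nn^{-A})$, and*
$$|C_{n+1}|=c\varphi^n+\int_{c\varphi^n}^{c\varphi^{n+1}}\frac{dv}{\log v}+O_A(\varphi^nn^{-A})\qquad(n\to\infty).$$

*Proof.* Fix $A\ge2$, and allow implied constants to depend on $A$. Put $E_n=\varphi^nn^{-A}$ and $D_n=M_n-Q_n\ge0$. By Theorem 1, for large $n$ we may take $x=Q_n$ and $y=Q_{n+1}$ in (1), and the minimum there is $M_{n+1}$. Together with Lemma 3(b), this gives
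$$M_{n+1}+Q_{n+1}+Q_n-O(E_n)\le Q_{n+3}\le M_{n+3}\le M_{n+1}+M_{n+2}\le2M_{n+1}+M_n.\tag{4}$$
Hence $D_{n+3}\le D_{n+1}+D_n+O(E_n)$. Since $(E_{n+1}+E_n)/E_{n+3}\to1/\varphi<1$, induction gives $D_n=O(E_n)$.

All terms of (4) therefore agree up to $O(E_n)$. Comparing the last two gives $M_{n+2}=M_{n+1}+M_n+O(E_n)$. In the notation of Step 1, this says that
$$m_{n+2}-m_{n+1}=-\varphi^{-2}(m_{n+1}-m_n)+O(n^{-A}).$$
Since $\varphi^{-2}<1$, another induction gives $m_{n+1}-m_n=O(n^{-A})$. Summing yields $m_n=c+O(n^{1-A})$. As $A$ is arbitrary, the claims for $M_n$ and $Q_n$ follow.

By Lemma 3(a), $C_{n+1}$ is contained in the union of $\{1,\dots,M_n\}$ and the set of primes in $(M_n,M_{n+1}]$. By Lemma 2 and the definition of $Q_{n+1}$, it omits at most $O(E_n)+D_n+D_{n+1}$ elements of this union. Thus
$$|C_{n+1}|=M_n+\pi(M_{n+1})-\pi(M_n)+O(E_n).$$
The formula now follows from (P) by partial summation. ∎

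### The Goldbach input is intrinsic

Theorem 1 itself implies an almost-all Goldbach statement, so some such input is to be expected in any proof.

Let $n\ge1$, and let $m\in C_{n+1}$ be composite with $m>(M_{n-1}+M_n)/2$. By Lemma 3(a), $m\notin C_n$, so $\ell m=a+b$ for some $a,b\in C_n$ and some prime $\ell$. Since $m>3M_n/4$, we must have $\ell=2$. Then $a,b\ge2m-M_n>M_{n-1}$, so $a$ and $b$ are prime.

Theorem 1 and Lemma 3(a) imply that $C_{n+1}$ contains all but $o(M_n)$ integers up to $M_n$. They therefore imply that almost every integer in $\bigl((M_{n-1}+M_n)/2,\,M_n\bigr]$ is the average of two primes not exceeding $M_n$.
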